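# Exact conditions for convergence of inexact Kurdyka–Łojasiewicz descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ochs's abstract convergence theorem and its successors give sufficient conditions, on step sizes and errors, for a descent method to have finite length under the Kurdyka–Łojasiewicz (KL) inequality. We give weaker conditions and prove that they are necessary and sufficient, under a natural normalization of the parameters. For example, with constant parameters the relative error condition is needed only on a set of iterations of positive lower density, and no thinner set suffices. We also obtain exact criteria for a prescribed Łojasiewicz exponent. Finally, we settle when summable errors preserve convergence of gradient descent on analytic functions: they do in dimension two, but not for an explicit polynomial in three variables.

## 1. Setting and previous results

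Let $\mathcal F(x,u)$ be a proper lower semicontinuous function on a product of Euclidean spaces, with limiting subdifferential $\partial\mathcal F$. It has the *KL property* at $\bar z\in\operatorname{dom}\mathcal F$ if, for some $\eta>0$,
$$\varphi'(\mathcal F(z)-\mathcal F(\bar z))\operatorname{dist}(0,\partial\mathcal F(z))\ge1$$
for all $z$ near $\bar z$ with $0<\mathcal F(z)-\mathcal F(\bar z)<\eta$. Here $\varphi$ is continuous and concave on $[0,\eta)$ and $C^1$ on $(0,\eta)$, with $\varphi(0)=0$ and $\varphi'>0$. The property is automatic at noncritical points.

A *gauge* is a nondecreasing function $\phi:(0,\eta)\to(0,\infty)$ whose reciprocal is integrable near $0$. Thus $1/\varphi'$ is a gauge.

The **data** of a method are sequences $a_n>0$ and $b_n,\varepsilon_n,p_n\ge0$, $n\ge1$, with $\sum p_n<\infty$. Put
$$h_n=1/a_n,\qquad T_n=\sum_{k\le n}h_k,\qquad r_n=\sum_{k\ge n}p_k,\qquad \bar b_n=\min(b_n,h_n).$$
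In applications $h_n$ is comparable to the step size.

Consider points $z_n=(x_n,u_n)\in\operatorname{dom}\mathcal F$ and a bounded sequence $d_n\ge0$. Write $F_n=\mathcal F(z_n)$ and $s_n=\operatorname{dist}(0,\partial\mathcal F(z_n))$. Call a cluster point $\bar z$ *good* if $\mathcal F$ has the KL property there and $(z_n,F_n)\to(\bar z,\mathcal F(\bar z))$ along a subsequence.

We call $(\mathcal F,z_n,d_n)$ a **run** if the following hold for some constants $K,m$, where $D_n=\sum_{|i|\le m}d_{n+i}$ and $0\cdot\infty=0$.

- **(H1)** $F_{n+1}+a_nd_n^2\le F_n+p_n$ for all large $n$.
- **(H2)** $b_ns_n\le KD_n+\varepsilon_n$ for all large $n$.
- **(H3)** $(z_n)$ is bounded and all its cluster points are good.

The data are **admissible** if every run satisfies $\sum d_n<\infty$.

Building on [2, 3, 4], the main theorem of Ochs [1] proves admissibility when
$$p_n=0,\quad \sum\varepsilon_n<\infty,\quad \inf a_n>0,\quad \inf a_nb_n>0,\quad \sum b_n=\infty. \tag{1}$$
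It deduces convergence to a critical point when $d_n$ controls the steps of $x_n$ and $u_n$ converges.

Later work extends this theory in several directions.

- Bonettini, Ochs, Prato and Rebegoldi [5] allow the descent to be measured by surrogate values.
- Sun, Jiang, Cheng and Zhu [6] allow $p_n\ne0$ for semialgebraic functions. Li, Milzarek and Qiu [7] treat such errors for random reshuffling, under a quasi-additivity assumption on $\varphi$.
- Qiu, Ma, Li and Milzarek [8] allow vanishing step sizes for smooth functions with a Łojasiewicz exponent. They require $\sum h_nr_n^\mu<\infty$ for some $\mu\in(0,1)$.
- Zhang [9] and Mordukhovich and Pérez-Aros [10] handle descent errors without quasi-additivity.
- Xu, Li and Pong [11] combine approximate descent, vanishing steps and approximate subgradients for weakly convex KL functions. Their main theorem concerns polynomial or geometric schedules.

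These are sufficient conditions, and they impose a subgradient estimate at every step of the sequence analysed. To my knowledge, no characterization of the admissible data was known.

## 2. Results

Consider the following two conditions.

- **(C1)** $\displaystyle\sum_n h_n\sqrt{r_n/T_n}<\infty$.
- **(C2)** There is a bounded sequence $\lambda_n\ge0$ with
$$\sum_n\lambda_n\varepsilon_n<\infty\qquad\text{and}\qquad \sup_N\sum_{n\le N}(h_n-\lambda_n\bar b_n)<\infty .$$

**Theorem 1 (characterization).**

(a) If (C1) and (C2) hold, the data are admissible.

(b) If (C1) fails, the data are not admissible.

(c) If (C2) fails and $\sup a_nb_n<\infty$, the data are not admissible.

Thus data with $\sup a_nb_n<\infty$ are **admissible if and only if (C1) and (C2) hold**.

The counterexamples in (b) and (c) are bounded nonconvergent sequences in $\mathbb R^2$, with $d_n=\|x_{n+1}-x_n\|$ and no parameter $u$. The objective is a continuous KL function that is bounded below. In (c) it is convex and $C^1$.

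The normalization $\sup a_nb_n<\infty$ says that $b_n$ is at most a constant times the step size. Any run remains a run when $b_n$ is replaced by $\bar b_n$, which is normalized.

**Theorem 2 (convergence).** Assume (C1) and (C2), with $\sum\lambda_nb_n=\infty$; the last condition is automatic if $T_n\to\infty$. Suppose a run satisfies $\|x_{n+1}-x_n\|\le KD_n+\zeta_n$ for large $n$, where $\zeta_n\ge0$ is summable.

(a) The sequence $(x_n)$ has finite length and converges to some $\bar x$. For some cluster point $\bar u$ of $(u_n)$, the point $(\bar x,\bar u)$ is critical.

(b) Suppose also that $u_n$ converges, $d_n\to0$, and
$$\sup_{M\le N}\sum_{n=M}^N(h_n-\lambda_n\bar b_n)<\infty. \tag{2}$$
Then (H3) can be replaced by the existence of one good cluster point.

**Addendum (surrogate values).** Let $V_n-F_n\to0$. Theorems 1(a) and 2 remain true if $V_n$ replaces $F_n$ in (H1) and $s_n+\sqrt{(V_n-F_n)_+}$ replaces $s_n$ in (H2).

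Under (1), conditions (C1), (C2) and (2) hold with a constant $\lambda_n$, so we recover the finite-length and convergence results of [1]. The error condition of [8] implies (C1), as does any condition $\sum h_n\phi(r_n)<\infty$ with a gauge $\phi$; see Lemma 6(d). The Addendum accommodates surrogate values of the kind used in [5, 11].

The gain is strict already for $a_n=1$:

- Let $b_n=1$, $\varepsilon_n=0$ and $p_n=n^{-2}\log^{-\kappa}(n+1)$. The data are admissible exactly when $\kappa>2$. The condition of [8] fails for every $\kappa$.
- Let $p_n=\varepsilon_n=0$, and let $b_n$ be the indicator of $J\subset\mathbb N$. Nothing is then assumed about subgradients outside $J$. The data are admissible exactly when $J$ has positive lower density.
- Let $b_n=1$ and $p_n=0$. It suffices that $\varepsilon_n$ be summable along a set of positive lower density.

More errors are tolerable when an exponent is known. In every run, $F_n$ converges to some $F_*$ (Section 3). Say that the run has *exponent* $\theta\in[\frac12,1)$ if $s_n\ge c|F_n-F_*|^\theta$ for some $c>0$ and all large $n$. Every run of a semialgebraic function has some exponent, by the nonsmooth Łojasiewicz inequality [12]. Call the data *$\theta$-admissible* if every run with exponent $\theta$ has $\sum d_n<\infty$.

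**Theorem 3 (prescribed exponent).** Let $b_n=h_n\le1$ and $T_n\to\infty$.

(a) Suppose $\sum\varepsilon_n<\infty$ and, discarding finitely many terms, $r_1\le\frac12$. Define
$$w_1=\tfrac12,\qquad w_{n+1}=w_n-\tfrac12h_nw_n^{2\theta}+p_n.$$
The data are $\theta$-admissible if and only if $\sum h_nw_n^\theta<\infty$. This holds in particular if $\sum p_n^{1-\theta}<\infty$.

(b) Suppose $a_np_n$ and $a_n\varepsilon_n$ are nonincreasing and tend to $0$. The data are $\theta$-admissible if and only if
$$\sum\sqrt{h_np_n}<\infty\qquad\text{and}\qquad\sum h_nT_n^{-1/2}(a_n\varepsilon_n)^{1/(2\theta)}<\infty .$$

With constant parameters and $p_n=0$, the errors $\varepsilon_n=n^{-\kappa}$ are therefore tolerable exactly when $\kappa>\theta$. In particular, the nonsummable errors $\varepsilon_n=1/n$ are tolerable for every semialgebraic function.

We apply the theory to the inertial method iPiano [13] with gradient errors.

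**Corollary 4.** Let $\mathcal F=f+g$ be a KL function, where $\nabla f$ is $L$-Lipschitz and $g$ is proper and lower semicontinuous. Let $0\le\beta<\frac12$ and $0<\alpha<(1-2\beta)/L$. Let $(x_n)$ be bounded, with
$$x_{n+1}\in\arg\min_x\Big\{g(x)+\langle\nabla f(x_n)+e_n,x\rangle+\tfrac1{2\alpha}\|x-x_n-\beta(x_n-x_{n-1})\|^2\Big\}.$$
If $\sum_n\big(\frac1n\sum_{k\ge n}\|e_k\|^2\big)^{1/2}<\infty$, then $(x_n)$ has finite length and converges to a critical point. The condition holds whenever $\|e_n\|$ is bounded by a nonincreasing summable sequence.

For convex problems, forward–backward splitting tolerates arbitrary summable errors [14]. In Corollary 4, however, the word "nonincreasing" cannot be deleted, even for gradient descent on a polynomial.

**Theorem 5 (summable errors).** Consider the iteration $X_{n+1}=X_n-\gamma\nabla f(X_n)+e_n$.

(a) Let $k\ge3$ be an integer, let $\gamma>0$, and let
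$$f(x,y,z)=\tfrac14y^4-\tfrac12x^{2k}y^2+\tfrac1{40}x^{4k}+x^ky^3z .$$
There is a bounded nonconvergent sequence of iterates with $\sum\|e_n\|^q<\infty$ for every $q>2/k$. In particular, the errors are summable.

(b) Let $f$ be real-analytic on $\mathbb R^2$. Suppose the iterates lie in a closed ball on which $\|\nabla^2f\|\le L$, that $0<\gamma<2/L$, and that $\sum\|e_n\|<\infty$. Then $(X_n)$ converges to a critical point.

## 3. Sufficiency

For a nonincreasing null sequence $\rho$, define
$$S(\rho)=\sum_n(\sqrt{T_n}-\sqrt{T_{n-1}})\sqrt{\rho_n}=\sum_n\sqrt{T_n}\,(\sqrt{\rho_n}-\sqrt{\rho_{n+1}}),$$
where $T_0=0$. The two sums agree by Tonelli's theorem. The functional $S$ is monotone and subadditive, and
$$S(\rho)\le\sum h_n\sqrt{\rho_n/T_n}\le2S(\rho).$$
So (C1) means $S(r)<\infty$.

Parts (b) and (c) of the next lemma are weighted forms of classical inequalities of Copson and Stechkin.

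**Lemma 6.**

(a) For every nonincreasing null sequence $\rho$, there are $\hat d_n\ge0$, positive when $\rho_n>0$, such that $\sum\hat d_n=S(\rho)$ and $\sum_{k\ge n}a_k\hat d_k^2\le\rho_n$ for all $n$.

(b) If $a_np_n$ is nonincreasing and null, then $S(r)\le\sum\sqrt{h_np_n}$.

(c) Put $\tau_n=\sqrt{r_n/T_n}$. Then $\sum_{r_n>0}p_n/\tau_n\le2S(r)$ and $\sum\sqrt{h_np_n}\le2S(r)$.

(d) If all $r_n>0$ and $\sum_{n\ge M}h_n\phi(r_n)<\infty$ for some gauge $\phi$ and some $M$, then (C1) holds.

*Proof.* A nonincreasing null sequence $v$ equals $\sum_j(v_j-v_{j+1})\mathbf 1_{[1,j]}$. Minkowski's inequality and Tonelli's theorem give
$$\Big(\sum_{k\ge n}h_kv_k^2\Big)^{1/2}\le\sum_{j\ge n}(v_j-v_{j+1})\sqrt{T_j},\qquad \sum h_nv_n=\sum_j(v_j-v_{j+1})T_j. \tag{3}$$

(a) Apply (3) to $v_n=\sum_{j\ge n}(\sqrt{\rho_j}-\sqrt{\rho_{j+1}})/\sqrt{T_j}$, and put $\hat d_n=h_nv_n$.

(b) Take $v_n=\sqrt{a_np_n}$. The left side of the inequality in (3) is then $\sqrt{r_n}$. Multiply by $\sqrt{T_n}-\sqrt{T_{n-1}}$ and sum.

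(c) We have $p_n/\sqrt{r_n}\le2(\sqrt{r_n}-\sqrt{r_{n+1}})$, which gives the first bound. The second follows from Cauchy–Schwarz and $\sum h_n\tau_n\le2S(r)$.

(d) Take $\hat d$ from (a) with $\rho=r$, and put $R_n=\sum_{k\ge n}a_k\hat d_k^2\le r_n$. Then
$$\sum_{n\ge M}\frac{a_n\hat d_n^2}{\phi(r_n)}\le\sum_{n\ge M}\frac{R_n-R_{n+1}}{\phi(R_n)}\le\int_0^{R_M}\frac{dt}{\phi(t)}<\infty.$$
Cauchy–Schwarz gives $S(r)=\sum\hat d_n<\infty$. ∎

The next proposition is the main estimate. Adding the error tail to the objective is a standard device; see [15, 6]. For related ways of avoiding quasi-additivity, see [9, 10, 11]. Here we construct a second gauge from the errors themselves, and use summation by parts to pass over iterations where (H2) gives no information.

**Proposition 7.** Assume (C1) and (C2). Let real numbers $F_n\to0$ and bounded $d_n\ge0$ satisfy (H1), and let $\phi$ be a gauge. Call $n$ *regular* if
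$$F_n\le r_n\qquad\text{or}\qquad b_n\phi(F_n)\le KD_n+\varepsilon_n .$$
For every large $M$ there is $\delta_M<\infty$ such that $\sum_{n=M}^Nd_n\le\delta_M$ whenever $M,\dots,N$ are all regular. Under (2), one can take $\delta_M\to0$.

*Proof.* Replace $p_n$ by $p_n+4^{-n}/T_n$. The added tail is at most $2\cdot4^{-n}/T_n$, so (C1) persists. Regular indices remain regular. Now $r_n$ decreases strictly to $0$. So does $E_n=F_n+r_n$ for large $n$, and
$$a_nd_n^2\le E_n-E_{n+1}.$$

Define $\chi(t)=\tau_n=\sqrt{r_n/T_n}$ for $r_{n+1}<t\le r_n$. This function is nondecreasing, and $\int_0^{r_1}dt/\chi=\sum p_n/\tau_n<\infty$ by Lemma 6(c). Hence $\psi=\min(\phi,\chi)$ is a gauge.

For large $n$, put $\psi_n=\psi(E_n/2)$. These numbers are positive and nonincreasing, and
$$\sum_{n\ge M}\frac{a_nd_n^2}{\psi_n}\le\int_0^{E_M}\frac{dt}{\psi(t/2)}=:Q_M,\qquad Q_M\to0. \tag{4}$$

If $F_n\le r_n$, then $E_n/2\le r_n$ and $\psi_n\le\tau_n$. Otherwise $E_n/2\le F_n$ and $\psi_n\le\phi(F_n)$. Every large regular index therefore satisfies
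$$\bar b_n\psi_n\le KD_n+\varepsilon_n+h_n\tau_n. \tag{5}$$

Let $\Lambda=\sum_{n=M}^Nd_n$. Then
$$\sum_{n=M}^ND_n\le(2m+1)\Big(\Lambda+2m\sup_{n\ge M-m}d_n\Big). \tag{6}$$
By (C2), the sums $\sum_{n=M}^{N'}(h_n-\lambda_n\bar b_n)$, $N'\ge M$, have a finite upper bound $C_M\ge0$. Since $\psi_n$ is nonincreasing, summation by parts, (5) and (6) give
$$\sum_{n=M}^Nh_n\psi_n\le C_M\psi_M+\sum_{n=M}^N\lambda_n\bar b_n\psi_n\le C_M\psi_M+C(1+\Lambda).$$
The constant $C$ is independent of $M$ and $N$, because $\lambda_n$ and $d_n$ are bounded while $\lambda_n\varepsilon_n$ and $h_n\tau_n$ are summable.

By Cauchy–Schwarz and (4),
$$\Lambda^2\le Q_M\,(C_M\psi_M+C+C\Lambda).$$
This bounds $\Lambda$ independently of $N$. Under (2), $C_M$ can be taken constant, and the bound tends to $0$. ∎

**Proof of Theorem 1(a).** The sequence $F_n+r_n$ is eventually nonincreasing. Hence $F_n$ converges to $\mathcal F(\bar z)$ for every good cluster point $\bar z$. Normalize this common value $F_*$ to $0$.

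The cluster set is compact, $\mathcal F$ vanishes on it, and $z_n$ approaches it. The uniformization lemma [3, Lemma 6] states that if $\mathcal F$ is constant on a compact set and has the KL property at each of its points, then a single pair $\varphi,\eta$ works on a neighborhood of that set. Thus $s_n\ge1/\varphi'(F_n)$ for all large $n$ with $F_n>0$.

By (H2), all large indices are regular for $\phi=1/\varphi'$. Proposition 7 gives $\sum d_n<\infty$. ∎

**Proof of Theorem 2.** (a) Finite length follows from Theorem 1(a). By (H2), a tail of $\sum\lambda_nb_ns_n$ is finite. Since $\sum\lambda_nb_n=\infty$, we get $\liminf s_n=0$.

Take a subsequence along which $s_n\to0$ and $z_n\to(\bar x,\bar u)$. We have $F_n\to\mathcal F(\bar x,\bar u)$, so closedness of the limiting subdifferential gives $0\in\partial\mathcal F(\bar x,\bar u)$.

(b) Let $(\bar x,\bar u)$ be a good cluster point, with value $0$. As before $F_n\to0$, and $u_n\to\bar u$. By the KL property there is $R>0$ such that every large $n$ with $\|x_n-\bar x\|<R$ is regular. Choose a large $M$ with
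$$\|x_M-\bar x\|+K(2m+1)\Big(\delta_M+2m\sup_{n\ge M-m}d_n\Big)+\sum_{n\ge M}\zeta_n<R .$$
If $x_M,\dots,x_N$ lie within distance $R$ of $\bar x$, then so does $x_{N+1}$, by Proposition 7 and (6). Thus all $n\ge M$ are regular, $\sum d_n<\infty$, and $z_n\to(\bar x,\bar u)$. Now (H3) holds and (a) applies. ∎

**Proof of the Addendum.** Monotonicity of $V_n+r_n$ shows that $V_n$ and $F_n$ both tend to $F_*=0$. If $V_n>0$, then $F_n\ge V_n/2$ or $V_n-F_n\ge V_n/2$. So, wherever the KL inequality was used above,
$$s_n+\sqrt{(V_n-F_n)_+}\ge\phi(V_n),\qquad\text{where } \phi(t)=\min\{1/\varphi'(t/2),\sqrt{t/2}\}.$$
Apply Proposition 7 to $V_n$ and this gauge. The rest is unchanged. ∎

*Remark.* The arXiv text of [1] also asserts that, if $u_n$ converges, every cluster point is critical even when $d_n$ does not control the steps of $x_n$. We omit this assertion because it is false under (1).

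Take $\mathcal F(t,y,w)=(1+ty)^2+w^2$ and $x_n=(0,y_n,2^{-n})$. Let $y_n\in[0,1]$ have increments tending to zero and visit both endpoints infinitely often. Put $b_n=1$ if $y_n=0$, and $b_n=2^{-n}$ otherwise. With $a_n=1/b_n$, $\varepsilon_n=b_ns_n$ and $d_n^2=b_n(F_n-F_{n+1})$, all hypotheses of [1] hold. But the cluster point $(0,1,0)$ is not critical.

## 4. Necessity

Both counterexamples use the same path. Suppose that
$$0<2\ell_n\le d_n\le1,\qquad \sum\ell_n<\infty,\qquad\sum d_n=\infty. \tag{7}$$
Put $t_n=\sum_{k\ge n}\ell_k$, $y_1=0$ and $y_{n+1}=y_n\pm\sqrt{d_n^2-\ell_n^2}$. Use the plus sign until $y_n\ge1$, then the minus sign until $y_n\le0$, and so on.

The sequence $x_n=(t_n,y_n)$ is bounded, does not converge, and satisfies $\|x_{n+1}-x_n\|=d_n$. The objective will have the form $\mathcal F(t,y)=G(t)$.

**Proof of Theorem 1(b).** Here $S(r)=\infty$, so all $r_n$ are positive. Take $\hat d$ from Lemma 6(a) with $\rho=r$. Then $d_n=\min(\hat d_n,1)$ and $\ell_n=2^{-n}d_n$ satisfy (7). The numbers
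$$F_n=\sum_{k\ge n}a_kd_k^2-r_n$$
are nonpositive, tend to $0$, and satisfy (H1) with equality.

Define $G$ on each $[t_{n+1},t_n]$ by cubic interpolation of the values $G(t_n)=F_n$ and $G'(t_n)=0$. Each cubic piece is monotone. Put $G=0$ on $(-\infty,0]$ and $G=F_1$ on $[t_1,\infty)$. Then $G$ is continuous, bounded and nonpositive.

On $\{t>0\}$, the function $\mathcal F$ is $C^1$ and locally semialgebraic, hence KL. Points with $t\le0$ are global maximizers, where the KL property is vacuous. Finally $s_n=0$, so (H2) holds. ∎

For part (c) we need a theorem of the alternative.

**Lemma 8.** Suppose $\sup a_nb_n<\infty$ and (C2) fails. Then there is a positive nonincreasing null sequence $\psi_n$ with
$$\sum h_n\psi_n=\infty\qquad\text{and}\qquad\sum(b_n\psi_n-\varepsilon_n)_+\le1 .$$

*Proof.* The sequences $b_n$ and $\bar b_n$ are comparable, so (C2) also fails with $b_n$ in place of $\bar b_n$. Fix $C>0$. By compactness of $[0,C]^{\mathbb N}$, there is an $N$ for which no $\lambda\in[0,C]^N$ satisfies
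$$\sum_{k\le N}\lambda_k\varepsilon_k-C\le0,\qquad T_n-\sum_{k\le n}\lambda_kb_k-C\le0\quad(1\le n\le N).$$

The vectors of left sides form a compact convex set disjoint from the nonpositive orthant. Strict separation gives multipliers $\mu_0,\dots,\mu_N\ge0$, not all zero, whose combination of the left sides is positive for every $\lambda$. With $\xi_k=\sum_{n=k}^N\mu_n$, this reads
$$\sum_kh_k\xi_k>C\mu_0+C\xi_1+\sum_k\lambda_k(b_k\xi_k-\mu_0\varepsilon_k).$$
Maximizing over $\lambda$ gives $\sum h_k\xi_k>CZ$, where
$$Z=\mu_0+\xi_1+\sum_k(b_k\xi_k-\mu_0\varepsilon_k)_+>0 .$$

The sequence $\psi^C=\xi/Z$, extended by zeros, is nonincreasing and bounded by $1$, and $\sum h_k\psi^C_k>C$. Since $\mu_0/Z\le1$, it also satisfies $\sum(b_k\psi^C_k-\varepsilon_k)_+\le1$.

Set $\psi=\sum_{j\ge1}2^{-j}\psi^{4^j}$. Convexity preserves the last bound, and $\sum h_n\psi_n\ge\sum_j2^j=\infty$. In particular no $\psi_n$ vanishes. Dominated convergence gives $\psi_n\to0$. ∎

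**Proof of Theorem 1(c).** Take $\psi$ from Lemma 8, and $B\ge1$ with $b_n\le Bh_n$. Put
$$q_n=(b_n\psi_n-\varepsilon_n)_+,\qquad H_n=1+\sum_{k\le n}h_k\psi_k,$$
$$d_n=\frac14\max\Big\{\frac{h_n\psi_n}{H_n},\frac{q_n}B\Big\},\qquad \ell_n=\frac{2a_nd_n^2}{\psi_n}.$$
Since $q_n/B\le h_n\psi_n$, we have $d_n\le h_n\psi_n/4$. Hence $2\ell_n\le d_n\le1$, and
$$\ell_n\le\frac18\Big(\frac{h_n\psi_n}{H_n^2}+\frac{q_n}B\Big).$$
By the Abel–Dini theorem, $\sum h_n\psi_n/H_n$ diverges and $\sum h_n\psi_n/H_n^2$ converges. So (7) holds.

Let $G=0$ on $(-\infty,0]$. Let $G'$ take the value $\psi_n$ at $t_n$, be affine between these points, and be constant beyond $t_1$. Then $G$ is convex, nonnegative and $C^1$.

The function $\mathcal F$ has no critical points with $t>0$. At points with $t\le0$ it has the KL property with $\varphi=(G|_{[0,\infty)})^{-1}$. Finally,
$$G(t_n)-G(t_{n+1})\ge\tfrac12\ell_n\psi_n=a_nd_n^2,\qquad b_ns_n=b_n\psi_n\le4Bd_n+\varepsilon_n .$$
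These give (H1) and (H2). ∎

## 5. Proof of Theorem 3

Normalize $F_*=0$. All counterexamples in this section use the convex function $\mathcal F(x,u)=|u|^{1/(1-\theta)}$ on $\mathbb R\times\mathbb R$, for which $s_n=F_n^\theta/(1-\theta)$. We can prescribe any null sequence $F_n\ge0$ through $u_n$. Any bounded nonsummable $d_n$ is the sequence of step lengths of a bounded nonconvergent $x_n$.

**Part (a).** Comparison with a scalar worst-case sequence is in the spirit of [16]. By induction, $0<w_n\le1$. The sequence $w_n+r_n$ decreases by $\frac12h_nw_n^{2\theta}$ at step $n$. Since $T_n\to\infty$, it follows that $w_n\to0$.

If $\sum h_nw_n^\theta=\infty$, then $F_n=w_n$ and $d_n=h_nw_n^\theta/\sqrt2$ define a run of infinite length.

Conversely, suppose $\sum h_nw_n^\theta<\infty$. We have
$$(w_n^{1-\theta}-w_{n+1}^{1-\theta})_+\le w_n^{-\theta}(w_n-w_{n+1})_+\le\tfrac12h_nw_n^\theta,$$
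so the bounded sequence $w_n^{1-\theta}$ has finite total variation.

Given a run with exponent $\theta$, put $G_n=F_n-w_n$ and $\Delta_n=a_nd_n^2$. Both tend to $0$, and (H1) gives
$$G_{n+1}\le G_n-\Delta_n+\tfrac12h_nw_n^{2\theta}.$$
The function $\Psi(G,w)=\int_0^G(|t|+w)^{-\theta}dt$ satisfies
$$0<\partial_G\Psi\le w^{-\theta},\qquad|\partial_w\Psi|\le w^{-\theta},\qquad|\Psi|\le|G|^{1-\theta}/(1-\theta).$$
Put $\psi_n=(|G_n|+\Delta_n+w_n)^\theta$. Changing first $G$ and then $w$, we obtain
$$\Psi(G_{n+1},w_{n+1})\le\Psi(G_n,w_n)-\frac{\Delta_n}{\psi_n}+\frac12h_nw_n^\theta+\frac{|w_{n+1}^{1-\theta}-w_n^{1-\theta}|}{1-\theta}.$$
Hence $\sum\Delta_n/\psi_n<\infty$.

For large $n$, the inequalities $\theta\ge\frac12$ and $h_n\le1$ give $h_n\Delta_n^\theta\le d_n$. By (H2),
$$h_n\psi_n\le h_n|F_n|^\theta+2h_nw_n^\theta+d_n\le c^{-1}(KD_n+\varepsilon_n)+2h_nw_n^\theta+d_n .$$
Fix a large $M$ and put $\Lambda=\sum_{n=M}^Nd_n$. Cauchy–Schwarz and (6) give $\Lambda^2\le C(1+\Lambda)$ uniformly in $N$. So $\sum d_n<\infty$.

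For the last assertion, subadditivity and concavity of $t^{1-\theta}$ give
$$w_{n+1}^{1-\theta}\le w_n^{1-\theta}-\tfrac{1-\theta}2h_nw_n^\theta+p_n^{1-\theta},$$
and we sum over $n$.

**Part (b).** Put $\rho_n=(a_n\varepsilon_n)^{1/\theta}$. The second condition says that $S(\rho)<\infty$.

Suppose both conditions hold. Lemma 6(b) gives $S(r)<\infty$. Given a run with exponent $\theta$ and constant $c$, put
$$p_n'=p_n+(2/c)^{1/\theta}(\rho_n-\rho_{n+1}).$$
Its tails $r'_n=r_n+(2/c)^{1/\theta}\rho_n$ satisfy (C1). If $F_n>r_n'$, then $\varepsilon_n\le\frac c2h_nF_n^\theta$, so (H2) gives $\frac c2h_nF_n^\theta\le KD_n$. Apply Proposition 7 with errors $p'_n$, with $\varepsilon_n$ replaced by $0$, and with $\phi(t)=\frac c2t^\theta$.

For necessity, if $\sum\sqrt{h_np_n}=\infty$, take $F_n=0$ and $d_n=\sqrt{h_np_n}$. If $S(\rho)=\infty$, apply Lemma 6(a) to $(1-\theta)^{1/\theta}\rho$. Take $d_n=\hat d_n$ and $F_n=\sum_{k\ge n}a_kd_k^2$. Then (H1) holds, $h_ns_n\le\varepsilon_n$, $d_n\to0$ and $\sum d_n=\infty$. ∎

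## 6. Gradient methods with errors

**Proof of Corollary 4.** Put
$$d_n=\|x_{n+1}-x_n\|,\qquad V_n=F_n+\frac\beta{2\alpha}d_{n-1}^2,\qquad 2a=\frac{1-2\beta}{2\alpha}-\frac L2>0.$$
Compare $x_{n+1}$ with $x_n$ in the subproblem. The descent lemma and $2d_nd_{n-1}\le d_n^2+d_{n-1}^2$ give
$$V_{n+1}\le V_n-2ad_n^2+\|e_n\|d_n\le V_n-ad_n^2+\|e_n\|^2/(4a).$$
Since $\mathcal F$ is bounded below on bounded sets, $V_n$ converges and $d_n\to0$. The optimality condition of the subproblem gives
$$s_{n+1}\le(L+1/\alpha)d_n+(\beta/\alpha)d_{n-1}+\|e_n\|.$$

The hypothesis on $e_n$ is (C1). It implies $\sum\|e_n\|<\infty$ by Lemma 6(c), so (C2) holds with $b_n=1$ and a constant $\lambda_n$.

If $x_{n_j+1}\to\bar x$, comparison with $\bar x$ in the subproblem gives $\limsup g(x_{n_j+1})\le g(\bar x)$. Together with lower semicontinuity, this proves (H3). Theorem 2 and the Addendum now apply. The last assertion follows from Lemma 6(b). ∎

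**Proof of Theorem 5(a).** The function has two valleys near $y=\pm x^k$. In both, gradient descent increases $x$, while $z$ drifts in opposite directions. On the plane $y=0$, it decreases $x$ and fixes $z$. At scale $x\approx\rho$, a round trip therefore moves $z$ by about $\rho^2$ and needs errors of size only about $\rho^k$. We now make this precise.

*Motion in the valleys.* For $x>0$ write $y=vx^k$. Then
$$\nabla f=(-kx^{4k-1}A,\;x^{3k}B,\;x^{4k}v^3),$$
where
$$A=v^2(1-zv)-\tfrac1{10},\qquad B=v(v^2+3zv-1).$$
Consider the region
$$\mathcal R=\{0<x\le x_0,\ \tfrac12\le v\le2,\ |z|\le\tfrac1{10}\}.$$
There $\frac1{10}\le A\le5$ and $|B|\le8$. Moreover, $B\le-\frac1{10}$ for $v\le\frac34$, and $B\ge\frac1{10}$ for $v\ge\frac32$.

An exact gradient step from $\mathcal R$ gives
$$x'=x(1+\gamma kAx^{4k-2}),\qquad z'=z-\gamma x^{4k}v^3,$$
$$v'=\frac{v-\gamma x^{2k}B}{(1+\gamma kAx^{4k-2})^k}=v-\gamma x^{2k}\big(B+O(x^{2k-2})\big),$$
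uniformly in $v$ and $z$. Choose $x_0$ so small that $x'\le2x$, that $|v'-v|\le\frac14$, and that the $O$-term has modulus at most $\frac1{20}$. The sign conditions on $B$ then give $v'\in[\frac12,2]$.

We also have $x'^2-x^2\in\gamma kx^{4k}[\frac15,15]$ and $z-z'\in\gamma x^{4k}[\frac18,8]$. Therefore
$$\frac{x'^2-x^2}{120k}\le z-z'\le\frac{40}k(x'^2-x^2). \tag{8}$$
Since $f(x,-y,-z)=f(x,y,z)$, the same statements hold with $(-y,-z)$ in place of $(y,z)$.

*Motion on the plane.* On $y=0$ we have $\nabla f=(\frac k{10}x^{4k-1},0,0)$. For $x_0$ small, exact steps from $0<x\le x_0$ fix $y$ and $z$, and decrease $x$ to $0$ through positive values.

*The cycles.* Let $\rho_j=j^{-1/2}$ for $j\ge j_0$, where $4\rho_{j_0}\le x_0$ and $640/j_0\le\frac1{20}$. Cycle $j$ starts at a point $(x,\sigma x^k,z)$ with
$$0<x\le\rho_j,\qquad\sigma\in\{-1,1\},\qquad-\tfrac1{20}<\sigma z\le\tfrac1{10}. \tag{9}$$
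The first cycle starts at $(\rho_{j_0},\rho_{j_0}^k,0)$. Each cycle has two phases.

1. Take exact steps until $x\ge2\rho_j$ for the first time. Throughout, $x\le4\rho_j$, so by (8) the quantity $\sigma z$ falls by at most $640/(kj)\le\frac1{20}$. By induction, $(x,\sigma y,\sigma z)$ stays in $\mathcal R$. The phase ends because the increments of $x$ are bounded below. By (8), $\sigma z$ has then fallen by at least $1/(40kj)$. To the last step, add the error that resets $y$ to $0$.

2. Take exact steps until $x\le\rho_{j+1}$. Keep $\sigma$ if $\sigma z>-\frac1{20}$, and reverse it otherwise. To the last step, add the error that sets $y=\sigma x^k$. This restores (9) for cycle $j+1$.

The iterates are bounded. Since $\sum1/j=\infty$, the sign reverses infinitely often. So each of the inequalities $z\le-\frac1{20}$ and $z\ge\frac1{20}$ holds infinitely often, and the iterates do not converge.

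Cycle $j$ contains two nonzero errors, each of norm at most $2(4\rho_j)^k$. Hence $\sum\|e_n\|^q\le C\sum j^{-kq/2}$, which is finite for $q>2/k$. ∎

**Proof of Theorem 5(b).** The descent lemma gives
$$f(X_{n+1})\le f(X_n)-\gamma(1-\gamma L/2)\|\nabla f(X_n)\|^2+C\|e_n\|.$$
Thus $f(X_n)$ converges, say to $0$, and both $\nabla f(X_n)$ and $X_{n+1}-X_n$ tend to $0$. The cluster set $\Omega$ is therefore connected and consists of critical zeros of $f$. The case $f\equiv0$ is trivial. Otherwise, suppose that $\Omega$ is not a single point, so that it is uncountable.

Analytic germs factor into irreducibles, and a reduced plane curve germ has at most an isolated singularity. Hence near every zero of $f$ outside a discrete set,
$$f=\sigma t^\mu,\qquad \sigma=\pm1,\quad \mu\in\mathbb N,\quad t\text{ analytic},\quad\nabla t\ne0 .$$
Choose such a point $\bar X\in\Omega$. It is critical, so $\mu\ge2$.

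Let $U$ be a small ball around $\bar X$, with this representation valid on the ball of twice the radius. For large $n$ with $X_n\in U$, the mean value theorem gives
$$t(X_{n+1})=t(X_n)-\sigma\kappa_nt(X_n)^{\mu-1}+O(\|e_n\|).$$
By shrinking $U$, we make $\kappa_n$ as close as we wish to $\kappa=\gamma\mu\|\nabla t(\bar X)\|^2>0$. If $\mu=2$, then $\kappa=\gamma\|\nabla^2f(\bar X)\|<2$.

Put $W=\sigma t$ for odd $\mu$, and $W=\sigma|t|$ for even $\mu$. In each case, for some $c>0$,
$$W(X_{n+1})\le W(X_n)-c|t(X_n)|^{\mu-1}+C\|e_n\|.$$
Since $\|\nabla f\|=O(|t|^{\mu-1})$ on $U$, it follows that
$$\|X_{n+1}-X_n\|\le C_1\big(W(X_n)-W(X_{n+1})\big)+C_2\|e_n\|.$$

Now $|W|=|f|^{1/\mu}$. So if $M$ is large and $X_M,\dots,X_N\in U$, then
$$\sum_{n=M}^N\|X_{n+1}-X_n\|\le2C_1\sup_{n\ge M}|f(X_n)|^{1/\mu}+C_2\sum_{n\ge M}\|e_n\|.$$
The right side tends to $0$ as $M\to\infty$. Starting from a late iterate close to $\bar X$, the sequence therefore never leaves $U$ and has finite length. This contradicts the assumption on $\Omega$. ∎

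## 7. What remains open

When $a_nb_n$ is unbounded, we have proved the sufficiency of (C1) and (C2), but the necessity only of (C1). We have not addressed convergence rates. The cluster points in Theorem 5(a) are degenerate saddles, and I do not know whether summable errors can prevent convergence for a polynomial when all cluster points are local minimizers.
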